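\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{Good mutations, gradings and derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\tExt}{\widehat{\Ext}{}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gL}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}[1]{\langle #1 \rangle}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
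\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that two neighboring 2-CY-tilted algebras, one of which has a
grading of non-zero Calabi-Yau weight, are derived equivalent if and only
if the mutation between them is good. The proof uses a numerical derived
invariant which is changed by every bad mutation.

The result applies to all cluster-tilted algebras and to all finite
dimensional Jacobian algebras of homogeneous potentials.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite[Theorem~5.3]{Lad10}, Ladkani determined when the endomorphism
algebras $\gL$ and $\gL'$ of two cluster-tilting objects that differ in one
summand are related by the BB-tilt at that summand. This happens exactly
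when two BB-tilting modules are defined, one over $\gL$ and one over
$\gL'^{op}$. He later extended the criterion to two-term tilting complexes
and to vertices with loops~\cite[Prop.~2.21]{Lad17}. A mutation satisfying
the criterion in one of its two directions is called good, and any other
mutation is called bad.

These results concern one particular derived equivalence. They leave open
whether the two algebras related by a bad mutation can be derived equivalent
in some other way. This has been excluded for cluster-tilted algebras of
Dynkin type by Bastian, Holm and Ladkani~\cite[Cor.~2.35]{BHL14}, and for the
gentle algebras of unpunctured surfaces in~\cite[\S2.1]{Lad11}. In both cases
one has an explicit description of all the quivers involved. We are not aware
of a result that does without such a description.

In this paper we prove that \emph{neighboring 2-CY-tilted algebras are
derived equivalent if and only if the mutation between them is good},
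provided that one of them is homogeneous (Theorem~\ref{t:main}). Here an
algebra is called homogeneous if it has a $\bZ$-grading for which the
3-Calabi-Yau duality of its singularity category has non-zero degree. The
grading need not be positive, and loops and 2-cycles are allowed. The
homogeneous algebras include the cluster-tilted algebras of every acyclic
type, tame and wild, and all finite dimensional Jacobian algebras of
homogeneous potentials. In characteristic zero they include those of all
rigid potentials on quivers without loops.

After recalling the setting in Section~\ref{sec:pre}, we study arbitrary
neighbors in Section~\ref{sec:bad}. We find that a bad mutation has a
direction: one of the algebras admits both the negative and the positive
mutation at the given vertex, and the other admits neither. The
Cohen-Macaulay modules of the first algebra then embed in those of the
second. We also show that the two Cartan matrices always decide whether a
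mutation is good; the corresponding test in~\cite[\S5.3]{Lad10} requires them
to be invertible.

In Section~\ref{sec:height} we attach to a homogeneous algebra a non-negative
rational number, its height. It is read off the determinant of the Nakayama
functor on the graded Grothendieck group. Gradings can be transported along
derived equivalences~\cite{HS01,Rou11}, and they have been used to produce
derived invariants in~\cite{AG16,AO14,BH07}. The difficulty is that a
transported grading need not resemble the natural one. We overcome it by
proving that the height is independent of the grading. The argument applies
the idea behind the Gorenstein theorem of Keller and Reiten~\cite{KR07} to
one half of the category of graded modules, and then counts ranks as in the
index formula for Toeplitz operators.

In Section~\ref{sec:main} we show that a bad mutation changes the height, by
exactly one if there is no loop at the vertex. This gives the main theorem,
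as well as a constraint on any sequence of mutations joining two derived
equivalent algebras. The theorem also holds without gradings under either of
two other hypotheses, one on a Cartan matrix and one on rigid Cohen-Macaulay
modules. We have not been able to remove all three hypotheses, see
Question~\ref{q:general}.

\section{Preliminaries}
\label{sec:pre}

Throughout, $K$ is an algebraically closed field and $D = \Hom_K(-,K)$.
Algebras are basic and finite dimensional, and modules are finite dimensional
right modules, unless stated otherwise.

\subsection{Neighboring 2-CY-tilted algebras}

Let $\cC$ be a $K$-linear, $\Hom$-finite, algebraic triangulated category
which is 2-Calabi-Yau and has split idempotents. Let
$U = U_1 \oplus \dots \oplus U_n$ be a basic cluster-tilting object. Fix $k$
and write $U = M \oplus X$ with $X = U_k$. By~\cite{IY08} there is a unique
indecomposable $X' \not\simeq X$ such that $U' = M \oplus X'$ is
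cluster-tilting, and there are triangles
\[
X \xrightarrow{f} B \xrightarrow{g} X' \xrightarrow{\eps} X[1] , \qquad
X' \xrightarrow{f'} B' \xrightarrow{g'} X \to X'[1]
\]
in which $f, f'$ are minimal left and $g, g'$ are minimal right
$\add M$-approximations. The algebras $\gL = \End_\cC(U)$ and
$\gL' = \End_\cC(U')$ are called \emph{neighbors}.

Consider the complexes of projective $\gL$-modules
\begin{align*}
T^-_k(\gL) &= \bigl( \Hom_\cC(U,X) \xrightarrow{f_*} \Hom_\cC(U,B) \bigr)
\oplus \Hom_\cC(U,M) , \\
T^+_k(\gL) &= \bigl( \Hom_\cC(U,B') \xrightarrow{g'_*} \Hom_\cC(U,X) \bigr)
\oplus \Hom_\cC(U,M) ,
\end{align*}
with the terms coming from $\add M$ in degree $0$. Define $T^\pm_k(\gL')$ in
the same way, using $f'$ and $g$. When one of these complexes is tilting, its
endomorphism algebra is denoted by $\mu^\pm_k(\gL)$ or $\mu^\pm_k(\gL')$.

For $V \in \cC$ we name four conditions:
\begin{align*}
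\alpha(V) &: \quad f_* : \Hom_\cC(V,X) \to \Hom_\cC(V,B)
\text{ is injective;} \\
\alpha'(V) &: \quad f'_* : \Hom_\cC(V,X') \to \Hom_\cC(V,B')
\text{ is injective;} \\
\beta(V) &: \quad g^* : \Hom_\cC(X',V) \to \Hom_\cC(B,V)
\text{ is injective;} \\
\beta'(V) &: \quad g'^* : \Hom_\cC(X,V) \to \Hom_\cC(B',V)
\text{ is injective.}
\end{align*}
The four complexes are silting~\cite{AI12}, so each is tilting precisely when
it has no morphisms to its shift by $-1$. As in~\cite[Prop.~2.1]{Lad10}, it
follows that $T^-_k(\gL)$, $T^-_k(\gL')$, $T^+_k(\gL')$, $T^+_k(\gL)$ are
tilting if and only if $\alpha(M)$, $\alpha'(M)$, $\beta(M)$, $\beta'(M)$
hold, respectively.

\begin{defn}
The mutation is \emph{good} if $T^-_k(\gL)$ and $T^+_k(\gL')$ are both
tilting, or $T^+_k(\gL)$ and $T^-_k(\gL')$ are both tilting. Otherwise it is
\emph{bad}.
\end{defn}

The next statement is from~\cite[Prop.~2.21]{Lad17}, and we include a proof
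for completeness. It is the only place where we use that $\cC$ is algebraic.

\begin{prop} \label{p:good}
If $\alpha(M)$ and $\beta(M)$ hold, then $\gL' \simeq \mu^-_k(\gL)$. If
$\alpha'(M)$ and $\beta'(M)$ hold, then $\gL' \simeq \mu^+_k(\gL)$. The
isomorphisms preserve the numbering of the vertices.
\end{prop}
\begin{proof}
The two claims are dual, so we prove the first. Let $\Gamma$ be the
truncation to non-positive degrees of the dg endomorphism algebra of $U$.
There are triangle functors $\cC \leftarrow \per \Gamma \to \per \gL$ sending
$\Gamma$ to $U$ and to $\gL$. Replacing the $k$-th summand of $\Gamma$ by the
cone of $f$ gives an object $T$ whose images are $U'$ and $T^-_k(\gL)$.

The first functor is bijective on $\Hom(\Gamma, \Gamma[i])$ for $i \leq 1$,
hence $\End(T) \simeq \gL'$ by the five lemma. By~\cite[Appendix~A]{BY13},
the second functor maps $\End(T)$ onto $\End(T^-_k(\gL))$, and the kernel
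consists of the morphisms factoring through a morphism from $\add \Gamma[1]$
to $\add \Gamma$. Now any morphism from $U'$ to $U[1]$ factors through
$\eps$, and any morphism from $U$ to $U'$ factors through $\add M$. By
$\beta(M)$, every morphism $X[1] \to M$ vanishes when composed with $\eps$.
Hence the kernel is zero.
\end{proof}

\subsection{Cohen-Macaulay modules}
\label{ssec:CM}

Let $A$ be a 2-CY-tilted algebra. By~\cite{KR07}, it is Gorenstein of
dimension at most one, and its singularity category
$\cD_{sg}(A) = \cD^b(A)/\per A$ is 3-Calabi-Yau. Writing
$\tExt^i_A(L,L') = \Hom_{\cD_{sg}(A)}(L,L'[i])$, we thus have a perfect
pairing
\begin{equation} \label{e:CY}
\tExt^i_A(L,L') \times \tExt^{3-i}_A(L',L) \to \tExt^3_A(L,L) \to K
\end{equation}
whose first map is composition.

We use the following standard facts~\cite{Buc21}. A module is
\emph{Cohen-Macaulay} (CM) if and only if it embeds in a projective module,
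and then the embedding can be chosen with CM cokernel. The stable category of
CM modules is equivalent to $\cD_{sg}(A)$. The map
$\Ext^i_A(L,L') \to \tExt^i_A(L,L')$ is bijective for $i \geq 2$ and
surjective for $i=1$. If $L$ is CM, then it is bijective for $i=1$ and
surjective for $i=0$, and $\Ext^1_A(L,-)$ vanishes on modules of finite
projective dimension.

\section{Good vs.\ bad mutations}
\label{sec:bad}

No gradings are involved in this section.

\subsection{The direction of a bad mutation}

The following lemma rests on the sign-coherence of indices, which is also the
basis of~\cite[\S5.3]{Lad10}.

\begin{lemma} \label{l:dich}
Let $V \in \cC$ be rigid. Then at least one of $\alpha(V)$, $\alpha'(V)$
holds, and at least one of $\beta(V)$, $\beta'(V)$ holds.
\end{lemma}
\begin{proof}
By 2-CY duality, $\alpha(V)$ means that every morphism $X \to V[2]$ factors
through $f$, and $\alpha'(V)$ means that every morphism $X' \to V[2]$ factors
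through $f'$. Since $V[2]$ is rigid, by~\cite[Prop.~2.1]{DK08} there is a
triangle
\[
U^1 \to U^0 \to V[2] \to U^1[1]
\]
in which $U^0, U^1 \in \add U$ have no common summand.

Suppose that $U^0 \in \add M$. Any morphism $X \to V[2]$ factors through
$U^0$, hence through $f$. Suppose instead that $U^1 \in \add M$. Then
$\Hom_\cC(X',U^1[1]) = 0$, so any morphism $X' \to V[2]$ factors through
$U^0$. It then factors through $f'$, because $\Hom_\cC(X[-1],U^0) = 0$. This
proves the first claim. The second is the first one for $\cC^{op}$.
\end{proof}

\begin{defn}
The mutation from $\gL$ to $\gL'$ is \emph{ascending} if both complexes
$T^\pm_k(\gL)$ are tilting and neither of $T^\pm_k(\gL')$ is. It is
\emph{descending} if the mutation from $\gL'$ to $\gL$ is ascending.
\end{defn}

\begin{prop} \label{p:tri}
Every bad mutation is ascending or descending. For an ascending mutation,
$\alpha(V)$ and $\beta'(V)$ hold for $V = U$ and for $V = U'$.
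\end{prop}
\begin{proof}
Let the mutation be bad. If $\alpha(M)$ holds, then $\beta(M)$ fails. So
$\beta'(M)$ holds by Lemma~\ref{l:dich}, and therefore $\alpha'(M)$ fails.
This is the ascending case. If $\alpha(M)$ fails, then $\alpha'(M)$ holds,
and the symmetric argument gives the descending case.

In the ascending case $\alpha'(V)$ and $\beta(V)$ fail for every $V$ having
$M$ as a summand. Now apply Lemma~\ref{l:dich} to $U$ and to $U'$.
\end{proof}

\subsection{Cartan matrices}

Put $(V,V') = \dim_K \Hom_\cC(V,V')$ and extend this bilinearly to formal
differences of objects. The Cartan matrix $C_\gL$ has entries $(U_i,U_j)$.
Let $u = [B]-[X]$ and $u' = [B']-[X]$. Let $r^-$ and $r^+$ be obtained from
the identity matrix by replacing its $k$-th row by the coordinates of $u$ and
of $u'$, respectively, in the basis $[U_1], \dots, [U_n]$. Both have
determinant $-1$.

Let $e \in \gL'$ be the idempotent of $X'$, and consider the local algebra
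\[
R = \gL' / \gL'(1-e)\gL' .
\]
It equals $K$ if the quiver of $\gL'$ has no loop at $k$.

\begin{prop} \label{p:Cartan}
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:test}
The mutation is good if and only if $C_{\gL'}$ equals
$r^- C_\gL (r^-)^T$ or $r^+ C_\gL (r^+)^T$.

\item \label{it:det}
If the mutation is ascending, then
\[
\det C_{\gL'} = \det C_\gL + \dim_K R \cdot \det C_{\End_\cC(M)} .
\]
\end{enumerate}
\end{prop}
\begin{proof}
For a good mutation, one of the equalities in~(\ref{it:test}) follows from
Proposition~\ref{p:good} by computing Euler forms. Conversely, the triangles
show that $(M,X')-(M,u)$ and $(X',M)-(u,M)$ are the dimensions of the kernels
occurring in $\alpha(M)$ and $\beta(M)$. Both vanish if
$C_{\gL'} = r^- C_\gL (r^-)^T$. In the same way, the other equality implies
$\alpha'(M)$ and $\beta'(M)$.

Assume that the mutation is ascending. By $\alpha(U)$, we have
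$(V,X') = (V,u)$ for $V \in \add U$. By $\beta'(U')$, we have
$(X',U_j) = (u',U_j)$ for $j \neq k$, and there is an exact sequence
\[
0 \to \Hom_\cC(X,X') \to \Hom_\cC(B',X') \to \End_\cC(X') \to R \to 0 .
\]
Hence $(X',X') = (u',X') + \dim_K R = (u',u) + \dim_K R$. So $C_{\gL'}$ is
obtained from $r^+ C_\gL (r^-)^T$ by adding $\dim_K R$ to the entry $(k,k)$,
and~(\ref{it:det}) follows.
\end{proof}

\subsection{Cohen-Macaulay modules under an ascending mutation}

In this subsection the mutation is ascending. Let
$F = \Hom_\cC(U',-) : \cC \to \modf \gL'$ and let $S$ be the simple top of
$FX' = e\gL'$. The $\gL$-$\gL'$-bimodule
\[
N = FU = FM \oplus FX
\]
will be our means of comparing the two algebras. The triangles and
Proposition~\ref{p:tri} give exact sequences
\begin{gather}
0 \to FX \to FB \to FX' \to R \to 0 , \label{e:R} \\
FX' \to FB' \to FX \to 0 , \label{e:FX} \\
0 \to \Hom_\cC(U,X) \to \Hom_\cC(U,B) \to \Hom_\cC(U,X') \to 0 ,
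\label{e:right} \\
0 \to \Hom_\cC(X,U) \to \Hom_\cC(B',U) \to \Hom_\cC(X',U) \to 0 .
\label{e:left}
\end{gather}

\begin{lemma} \label{l:N}
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:S}
The module $S$ is CM. The sequences~\eqref{e:R} and~\eqref{e:FX} splice to
the beginning of a minimal projective resolution of $R$, and
\[
\Ext^1_{\gL'}(FX,S) \simeq \Ext^3_{\gL'}(R,S) \simeq \Hom_{\gL'}(FX',S)
\simeq K .
\]

\item \label{it:ff}
$F$ induces bijections $\Hom_\cC(U,V) \simeq \Hom_{\gL'}(N,FV)$ for
$V \in \add(U \oplus U')$. In particular, $\gL \simeq \End_{\gL'}(N)$.

\item \label{it:rigid}
$N$ is a CM $\gL'$-module with $\Ext^1_{\gL'}(N,N) = \Ext^2_{\gL'}(N,N) = 0$.
As a left $\gL$-module it has projective dimension at most one.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\beta(M)$ fails, there is a non-zero $x : X' \to M$ with $xg = 0$. Viewed
in $\gL'$, it satisfies $x \gL' (1-e) = 0$. So all composition factors of
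$x\gL'$ are isomorphic to $S$, and $S$ embeds in $\gL'$. Since $x$ factors
through $f'$, we also have $f' \neq 0$. The resolution is minimal because $g$
and $g'$ are right minimal, $Ff' \neq 0$ and $FX'$ is indecomposable. This
proves~(\ref{it:S}).

For the summand $M$ of $U$, claim~(\ref{it:ff}) is Yoneda's lemma.
By~\eqref{e:FX}, the space $\Hom_{\gL'}(FX,FV)$ is the kernel of
$\Hom_\cC(B',V) \to \Hom_\cC(X',V)$. By $\beta'(V)$, this kernel is
$\Hom_\cC(X,V)$.

The module $N$ is CM by~\eqref{e:R}. By~\eqref{e:FX}, the space
$\Ext^1_{\gL'}(FX,N)$ embeds in the cokernel of
$\Hom_\cC(B',U) \to \Hom_\cC(X',U)$, which is zero. Hence
$\Ext^1_{\gL'}(N,N) = 0$, and $\Ext^2_{\gL'}(N,N) = 0$ by~\eqref{e:CY}. The
last claim follows from~\eqref{e:left}.
\end{proof}

\begin{prop} \label{p:embed}
The functor $G = - \otimes_\gL N$ restricts to an exact fully faithful
functor from CM $\gL$-modules to CM $\gL'$-modules. For CM modules $L, L'$ it
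induces isomorphisms
\[
\Ext^i_\gL(L,L') \simeq \Ext^i_{\gL'}(GL,GL') , \qquad i = 1, 2 .
\]
\end{prop}
\begin{proof}
Let $L$ be CM, and choose an exact sequence $0 \to L \to P \to L^1 \to 0$
with $P$ projective and $L^1$ CM. Then
$\Tor_1^\gL(L,N) = \Tor_2^\gL(L^1,N) = 0$, so $G$ is exact on CM modules. In
particular $GL$ embeds in $GP \in \add N$, hence it is CM.

The unit $L \to \Hom_{\gL'}(N,GL)$ is an isomorphism for projective $L$.
Embedding $L^1$ in turn in a projective module with CM cokernel, we see by
left exactness that it is an isomorphism for every CM module $L$. Thus $G$ is
fully faithful.

Apply $\Hom_{\gL'}(N,-)$ to $0 \to GL \to GP \to GL^1 \to 0$. By
Lemma~\ref{l:N}(\ref{it:rigid}), the space $\Ext^1_{\gL'}(N,GL)$ is the
cokernel of $P \to L^1$, so it vanishes. This holds for $L^1$ as well, so
$\Ext^2_{\gL'}(N,GL) \simeq \Ext^1_{\gL'}(N,GL^1) = 0$.

Finally, let $0 \to \Omega L \to P_0 \to L \to 0$ be exact with $P_0$
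projective. Apply $G$ and then $\Hom_{\gL'}(-,GL')$. Since
$\Ext^i_{\gL'}(GP_0,GL') = 0$ for $i = 1,2$, full faithfulness gives the
claim for $i=1$. The claim for $i=2$ is the one for $i=1$ and $\Omega L$.
\end{proof}

For a 2-CY-tilted algebra $A$, let $\rho(A)$ be the supremum of the number of
non-isomorphic non-projective indecomposable summands of a CM module $L$ with
$\Ext^1_A(L,L)=0$. It depends only on the triangulated category
$\cD_{sg}(A)$. It is finite, for instance, if $A$ has finitely many
indecomposable CM modules.

\begin{cor} \label{c:rho}
For an ascending mutation, $\rho(\gL') \geq \rho(\gL) + 1$.
\end{cor}
\begin{proof}
If $L$ is CM and $\Ext^1_\gL(L,L) = 0$, then
$GL \oplus FX = G(L \oplus \Hom_\cC(U,X))$ has no self-extensions. A
non-projective summand $L_0$ of $L$ satisfies
$\Ext^1_\gL(L_0, \Omega L_0) \neq 0$, so $GL_0$ is not projective. Nor is
$FX$, by Lemma~\ref{l:N}(\ref{it:S}). Since $G$ is fully faithful, it
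preserves indecomposability and reflects isomorphism.
\end{proof}

\section{A derived invariant of graded algebras}
\label{sec:height}

Gradings are by $\bZ$ unless stated otherwise, and negative degrees are
allowed. Let $\gr A$ be the category of graded modules, with shifts
$L\sh{d}_j = L_{j-d}$. For graded modules, the spaces $\Ext^i_A(L,L')$ and
$\tExt^i_A(L,L')$ are graded. Their parts of degree $d$ are the corresponding
spaces for the pair $(L, L'\sh{-d})$ computed in $\gr A$.

An indecomposable object of $\gr A$ is indecomposable as a
module~\cite{GG82}. Hence, after conjugating the grading by an inner
automorphism, we may assume that a given complete set $e_1, \dots, e_n$ of
primitive orthogonal idempotents lies in degree $0$. We write $P_i = e_i A$
and $I_i = D(Ae_i)$.

\subsection{The weight of a grading}

\begin{defn}
A grading of a 2-CY-tilted algebra $A$ has \emph{weight} $w$ if
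\begin{equation} \label{e:weight}
\dim_K \tExt^i_A(L,L')_d = \dim_K \tExt^{3-i}_A(L',L)_{-w-d}
\end{equation}
for all graded modules $L, L'$ and all $i, d$. The algebra is
\emph{homogeneous} if it has a grading of some weight $w \neq 0$.
\end{defn}

By taking syzygies and cosyzygies, it suffices to check~\eqref{e:weight} for
$i=2$ and CM modules. Multiplying all degrees by a non-zero integer
multiplies the weight by that integer, so we may always take $w>0$.

\begin{lemma} \label{l:local}
Let $A$ be a 2-CY-tilted algebra graded by $\bZ^r$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
For each indecomposable non-projective graded CM module $L$ there is a unique
$w = w(L) \in \bZ^r$ such that~\eqref{e:weight} holds for all $L'$, $i$
and $d$.

\item
If $w(L) = w$ for all the non-projective indecomposable graded summands $L$
of $\rad A$, then~\eqref{e:weight} holds for all graded modules.
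\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $E = \tExt^0_A(L,L)$ is graded and local. By~\eqref{e:CY}, the
$E$-module $\tExt^3_A(L,L) \simeq DE$ has a one-dimensional socle. As
$\rad E$ is graded, the socle is spanned by a homogeneous element $\omega$.
Let $-w$ be its degree.

Let $0 \neq x \in \tExt^i_A(L,L')_d$. By~\eqref{e:CY}, the products $yx$ with
$y \in \tExt^{3-i}_A(L',L)$ form a non-zero graded $E$-submodule. It contains
$\omega$, so $yx = \omega$ for some $y$ of degree $-w-d$. Composing the
product with a linear form that is non-zero on $\omega$, we get the
inequality $\leq$ in~\eqref{e:weight}. The sums over $d$ of the two sides
agree by~\eqref{e:CY}, so equality holds.

Suppose that~\eqref{e:weight} holds for $(L,L')$ with $w$ and for $(L',L)$
with $w'$. Then the finitely supported function
$d \mapsto \dim_K \tExt^i_A(L,L')_d$ is invariant under translation by
$w-w'$. So $w=w'$ as soon as some $\tExt^i_A(L,L')$ is non-zero. Taking
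$L'=L$ gives uniqueness. The second claim follows too, because for
non-projective CM $L$ we have
$\tExt^2_A(L, \rad A) \simeq \Ext^1_A(L, A/\rad A) \neq 0$.
\end{proof}

\subsection{The determinant of the Nakayama functor}

Let $A$ be a graded Gorenstein algebra. The Grothendieck group $\cK(A)$ of
graded perfect complexes is a free $\bZ[q,q^{-1}]$-module on
$[P_1], \dots, [P_n]$, where $q$ acts as $\sh{1}$. The Nakayama functor
induces an automorphism $\nu$ of $\cK(A)$ with $\nu[P_i] = [I_i]$. Its
determinant is a unit, so we may define an integer $\delta = \delta(A)$ by
\[
\det \nu = \pm q^{-\delta} .
\]
If $A$ is self-injective, then $\delta$ is the sum of the degrees of the
socles of the $P_i$; compare the average Gorenstein parameter of~\cite{IKU}.

By Section~\ref{ssec:CM}, a grading of weight $w$ has the following property:
\begin{equation} \label{e:Ew}
\Ext^2_A(L,L')_0 \neq 0 \ \Longrightarrow \ \Ext^1_A(L',L)_{-w} \neq 0
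\qquad \text{for all } L, L' \in \gr A .
\end{equation}
Any graded algebra satisfying~\eqref{e:Ew} is Gorenstein of dimension at most
one, as one sees by taking $L'$ projective or $L$ injective. We will exploit
the standard fact that the inclusion of a Serre subcategory induces
bijections on $\Ext^1$ and injections on $\Ext^2$.

\begin{prop} \label{p:positive}
If a graded algebra $A$ satisfies~\eqref{e:Ew} for some $w \geq 0$, then
$\delta(A) \geq 0$.
\end{prop}
\begin{proof}
Let $\cA \subset \gr A$ be the Serre subcategory of modules concentrated in
non-negative degrees. For $d \geq 0$, let $P_{i,d}$ be the largest quotient
of $P_i\sh{d}$ in $\cA$, and let $I_{i,d}$ be the largest submodule of
$I_i\sh{d}$ in $\cA$. These are the projective covers and the injective
envelopes of the simple objects of $\cA$.

If $L \in \cA$, then $L\sh{w} \in \cA$, so
\[
\Ext^1_A(P_{i,d}, L)_{-w} = \Ext^1_\cA(P_{i,d}, L\sh{w}) = 0 .
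\]
By~\eqref{e:Ew}, $\Ext^2_A(L,P_{i,d})_0 = 0$, hence
$\Ext^2_\cA(L,P_{i,d}) = 0$. Thus $P_{i,d}$ has a minimal injective
resolution in $\cA$ of the form
\begin{equation} \label{e:cores}
0 \to P_{i,d} \to J^0 \to J^1 \to 0 .
\end{equation}
Identify the free abelian group on the classes $[I_{i,d}]$ with $\bZ[q]^n$,
so that $[I_{i,d}] = q^d v_i$ for the standard basis $v_1, \dots, v_n$.
Define a $\bZ$-linear endomorphism $\theta$ of $\bZ[q]^n$ by
$\theta(q^d v_i) = [J^0]-[J^1]$.

We claim that $\theta$ is injective. Given finitely many pairs $(i,d)$,
choose $m$ so that all terms of their sequences~\eqref{e:cores} are
concentrated in degrees $0, \dots, m$. The graded modules concentrated in
these degrees form the module category of a finite dimensional algebra. Over
it, the chosen $P_{i,d}$ are non-isomorphic indecomposable projectives
and~\eqref{e:cores} are their injective resolutions. So their sum is a
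partial cotilting module. By Bongartz's lemma~\cite{Bon81}, it is a summand
of a cotilting module, whose indecomposable summands give a basis of the
Grothendieck group of bounded complexes of injectives. Therefore the chosen
$\theta(q^d v_i)$ are linearly independent, as claimed.

There is $d_0$ such that for $d \geq d_0$ the module $P_i\sh{d}$ and its
minimal injective resolution in $\gr A$ lie in $\cA$. Hence on
$q^{d_0}\bZ[q]^n$ the map $\theta$ is multiplication by the matrix of
$\nu^{-1}$. The abelian group
\[
\bZ[q]^n / \theta\bigl(q^{d_0}\bZ[q]^n\bigr)
\]
thus has rank $\deg \det (q^{d_0} \nu^{-1}) = nd_0 + \delta$. As $\theta$ is
injective, this group contains a copy of $\bZ[q]^n/q^{d_0}\bZ[q]^n$, which
has rank $nd_0$. We conclude that $\delta \geq 0$.
\end{proof}

\begin{prop} \label{p:indep}
Let a 2-CY-tilted algebra $A$ have two gradings, of weights $w_1$ and $w_2$,
and let $\delta_1$, $\delta_2$ be the corresponding values of $\delta$. Then
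$w_2\delta_1 = w_1\delta_2$.
\end{prop}
\begin{proof}
Gradings are cocharacters of the linear algebraic group $\Aut(A)$, whose
maximal tori are conjugate. Replacing one grading by an isomorphic one, we
may therefore assume that they are the two components of a $\bZ^2$-grading.
For this grading, $\det \nu = \pm q_1^{-\delta_1} q_2^{-\delta_2}$. Moreover
$w(L) = (w_1,w_2)$ for each non-projective indecomposable $\bZ^2$-graded
summand $L$ of $\rad A$, by the uniqueness in Lemma~\ref{l:local}.

Pass to a $\bZ$-grading via $(d_1,d_2) \mapsto w_2 d_1 - w_1 d_2$. It has
weight $0$ by Lemma~\ref{l:local}, and its $\delta$ is
$w_2\delta_1 - w_1\delta_2$. The opposite grading also has weight $0$, and
its $\delta$ has the opposite sign. Both values are non-negative by
Proposition~\ref{p:positive}, so they vanish.
\end{proof}

\begin{defn}
The \emph{height} of a homogeneous 2-CY-tilted algebra $A$ is
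\[
h(A) = \delta(A)/w \in \bQ_{\geq 0} ,
\]
computed for any grading of weight $w \neq 0$.
\end{defn}

\subsection{Derived invariance}

The next lemma is a weak form of the transfer of gradings
from~\cite{HS01,Rou11}. We recall the argument.

\begin{lemma} \label{l:gradable}
Let $A$ be graded and let $T \in \per A$ satisfy $\Hom(T,T[1]) = 0$. After
multiplying the grading of $A$ by a positive integer, $T$ is isomorphic to a
bounded complex of graded projective modules.
\end{lemma}
\begin{proof}
Write $T = (P^\bullet, \partial)$ and give each $P^j$ some grading. The group
$H = \prod_j \Aut_A(P^j)$ acts on the variety of $A$-linear differentials on
$P^\bullet$. The gradings extend this to an action of the connected group
$\wt{H} = H \rtimes K^\times$. Since $\Hom(T,T[1]) = 0$, the orbit map of $H$
at $\partial$ is surjective on tangent spaces, so $H\partial$ is open. The
irreducible set $\wt{H}\partial$ is a union of translates of this open orbit,
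hence it equals $H\partial$.

The stabilizer of $\partial$ in $\wt{H}$ therefore maps onto $K^\times$, and
so does one of its maximal tori. Choose a cocharacter of this torus that
projects to $t \mapsto t^m$ with $m > 0$. Its weight spaces make
$(P^\bullet,\partial)$ a graded complex for the grading of $A$ multiplied
by $m$.
\end{proof}

\begin{thm} \label{t:invariant}
Let $A$ and $A'$ be derived equivalent 2-CY-tilted algebras. If $A$ is
homogeneous, then so is $A'$, and $h(A') = h(A)$.
\end{thm}
\begin{proof}
Write $A' = \End(T)$ for a tilting complex $T$ over $A$. By
Lemma~\ref{l:gradable}, we may assume that $T$ is graded for a grading of $A$
of weight $w \neq 0$. This grades $A'$. By the graded version of Rickard's
theorem (see~\cite{KalY18}), $T$ induces an equivalence
$\cD^b(\gr A) \simeq \cD^b(\gr A')$ commuting with $\sh{1}$.

The equivalence preserves perfect complexes, so it descends to the graded
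singularity categories. Hence the grading of $A'$ has weight $w$. On graded
perfect complexes the Nakayama functor is the Serre functor, so the
isomorphism $\cK(A) \simeq \cK(A')$ commutes with $\nu$. Hence
$\delta(A') = \delta(A)$.
\end{proof}

\subsection{Homogeneous potentials}

Let $(Q,W)$ be a reduced quiver with potential~\cite{DWZ08} whose Jacobian
algebra $A$ is finite dimensional. Then $A$ is
2-CY-tilted~\cite{Ami09,KY11}. We say that $W$ is \emph{homogeneous} of
degree $w$ if the arrows can be given integer degrees so that all cycles
occurring in $W$ have degree $w$.

\begin{prop} \label{p:QP}
If $W$ is homogeneous of degree $w$, then the induced grading of $A$ has
weight $w$.
\end{prop}
\begin{proof}
For a graded module $L$ there is a standard complex of graded projectives
$P^{(3)} \to P^{(2)} \to P^{(1)} \to P^{(0)} \to L \to 0$. Its terms come
from the vertices, the arrows $a$, the relations $\partial_a W$ and the
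identity $\sum_a [a,\partial_a W] = 0$. It is exact at $L$, $P^{(0)}$ and
$P^{(1)}$, because the $\partial_a W$ are defining relations,
see~\cite[\S3]{BIRS11}. Applying $\Hom_A(-,L')$ gives a complex
$C^\bullet(L,L')$ with
\begin{gather*}
C^0 = C^3 = \bigoplus_i \Hom_K(Le_i, L'e_i) , \\
C^1 = \bigoplus_{a : i \to j} \Hom_K(Le_i, L'e_j) , \qquad
C^2 = \bigoplus_{a : i \to j} \Hom_K(Le_j, L'e_i) .
\end{gather*}
A linear map of degree $d$ has degree $d$, $d - \deg a$, $d - w + \deg a$ and
$d-w$ as an element of $C^0$, $C^1$, $C^2$ and $C^3$, respectively.

By the symmetry of the second cyclic derivatives of $W$, the trace pairing
identifies $C^\bullet(L,L')$ with the dual of $C^{3-\bullet}(L',L)$, up to
signs. It pairs degree $d$ with degree $-w-d$. By the exactness above,
$H^1 = \Ext^1_A(L,L')$ and $\Ext^2_A(L,L')$ embeds in $H^2$. Hence
\[
\dim_K \Ext^2_A(L,L')_d \leq \dim_K \Ext^1_A(L',L)_{-w-d} .
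\]
For CM modules the sums over $d$ agree by~\eqref{e:CY}, so equality holds.
\end{proof}

\begin{cor} \label{c:examples}
The following algebras are homogeneous.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:preproj}
The finite dimensional tensor algebras $T_{A_0}\Ext^2_{A_0}(DA_0,A_0)$, where
$A_0$ has global dimension at most $2$. In particular, all cluster-tilted
algebras.

\item \label{it:rigidQP}
In characteristic zero, the finite dimensional Jacobian algebras of rigid
potentials on quivers without loops.
\end{enumerate}
\end{cor}
\begin{proof}
By~\cite[Theorem~6.12]{Kel11}, an algebra as in~(\ref{it:preproj}) is
Jacobian. Its quiver is that of $A_0$ with a new arrow $a_r$ for each minimal
relation $r$, and its potential is $\sum_r r a_r$. Give the new arrows degree
$1$ and the others degree $0$. Cluster-tilted algebras are of this form
by~\cite{ABS08}.

For~(\ref{it:rigidQP}) we follow the proof of Saito's criterion for
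quasi-homogeneity, in the non-commutative form of~\cite{HZ21}. Rigidity
implies that $W$ is cyclically equivalent to $\sum_a \xi_a \partial_a W$,
where $\xi_a$ is a combination of paths parallel to $a$. These paths have
positive length, as there are no loops. The continuous derivation $\xi$ with
$\xi(e_i)=0$ and $\xi(a) = \xi_a$ thus preserves the powers of the arrow
ideal, and $\xi W = W$ up to cyclic equivalence.

The semisimple part of $\xi$ is a derivation with the same properties. After
a change of variables, the arrows are eigenvectors for it, and their
eigenvalues add up to $1$ along each cycle of $W$. Apply a $\bQ$-linear map
$K \to \bQ$ fixing $1$ to the eigenvalues and clear denominators. This makes
$W$ homogeneous of non-zero degree.
\end{proof}

Homogeneity of a potential is preserved by mutation~\cite[\S6]{AO14}.
Part~(\ref{it:rigidQP}) covers, among others, the potentials of all surfaces
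with non-empty boundary, with or without punctures~\cite{Lab09}.

\section{Derived equivalences of neighboring algebras}
\label{sec:main}

\subsection{The height under a bad mutation}

\begin{thm} \label{t:jump}
Let the mutation from $\gL$ to $\gL'$ be ascending and let $\gL'$ be
homogeneous. Then $\gL$ is homogeneous and
\[
h(\gL') \geq h(\gL) + 1 .
\]
Equality holds if the quiver of $\gL'$ has no loop at $k$.
\end{thm}
\begin{proof}
Fix a grading of $\gL'$ of weight $w>0$ in which the idempotents of the
summands of $U'$ have degree $0$. Denote the indecomposable projective
$\gL'$-modules by $P'_i$, so that $FX' = P'_k$. The module $R$ is graded,
hence so is its minimal projective resolution. By
Lemma~\ref{l:N}(\ref{it:S}), the sequences~\eqref{e:R} and~\eqref{e:FX} become
graded exact sequences
\begin{equation} \label{e:graded}
0 \to FX \to FB \to P'_k \to R \to 0 , \qquad
P'_k\sh{c} \to FB' \to FX \to 0
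\end{equation}
for some $c \in \bZ$. Here $FB$ and $FB'$ are sums of shifts of the $P'_i$
with $i \neq k$.

We obtain gradings of $N = FM \oplus FX$ and of $\gL = \End_{\gL'}(N)$. The
indecomposable projective $\gL$-modules are $P_i = \Hom_{\gL'}(N,P'_i)$ for
$i \neq k$ and $P_k = \Hom_{\gL'}(N,FX)$. On graded modules, the isomorphisms
of Proposition~\ref{p:embed} preserve degrees. Therefore the grading of $\gL$
has weight $w$ as well.

Next we show that $\delta(\gL') = \delta(\gL) + c$. Since $N$ is CM, the
functor $\Hom_{\gL'}(N,-)$ is exact on modules of finite projective
dimension, and it induces a map $\psi : \cK(\gL') \to \cK(\gL)$. We have
$\psi[P'_i] = [P_i]$ for $i \neq k$. By Lemma~\ref{l:N}(\ref{it:ff})
and~\eqref{e:right}, the first sequence in~\eqref{e:graded} gives
\[
\psi[P'_k] = [\Hom_{\gL'}(N,FB)] - [P_k] .
\]
So the matrix of $\psi$ has determinant $-1$.

Let $\nu$ and $\nu'$ be the Nakayama functors of $\gL$ and $\gL'$. If $P'$ is
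a graded projective $\gL'$-module and $Z$ is a sum of shifts of summands of
$N$, then
\[
\Hom_{\gL'}(N, \nu' P') \simeq D\Hom_{\gL'}(P',N) , \qquad
\nu \Hom_{\gL'}(N,Z) \simeq D\Hom_{\gL'}(Z,N) .
\]
Hence $\psi\nu'[P'_i] = \nu[P_i]$ for $i \neq k$. Applying
$D\Hom_{\gL'}(-,N)$ to the second sequence in~\eqref{e:graded} gives a short
exact sequence, by~\eqref{e:left}. Thus
\[
q^c \, \psi\nu'[P'_k] = \nu \bigl( [\Hom_{\gL'}(N,FB')] - [P_k] \bigr) .
\]
It follows that $\psi\nu' = \nu\chi$ for a map $\chi$ whose matrix has
determinant $-q^{-c}$. Taking determinants, we get
$\delta(\gL') = \delta(\gL)+c$.

It remains to find $c$. Place $S$ in degree $0$. By
Lemma~\ref{l:N}(\ref{it:S}), the space $\Ext^3_{\gL'}(R,S)$ is non-zero in
degree $-c$. By~\eqref{e:weight}, the space $\tExt^0_{\gL'}(S,R)$ is non-zero
in degree $c-w$. As $S$ is CM, this space is a quotient of
$\Hom_{\gL'}(S,R)$. So the socle of $R$ is non-zero in degree $s = c-w$.

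If there is no loop at $k$, then $R=K$ and $s=0$. In general, $\gr R$ is a
Serre subcategory of $\gr \gL'$, so $R$ inherits~\eqref{e:Ew}. Being local
and Gorenstein, $R$ is self-injective. Hence $s = \delta(R)$, and $s \geq 0$
by Proposition~\ref{p:positive}. Altogether,
$h(\gL') = h(\gL) + 1 + s/w$ with $s/w \geq 0$.
\end{proof}

\subsection{Derived equivalence implies good mutation}

\begin{thm} \label{t:main}
Let $\gL = \End_\cC(M \oplus X)$ and $\gL' = \End_\cC(M \oplus X')$ be
neighboring 2-CY-tilted algebras. Assume that at least one of the following
holds:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item \label{it:hom}
One of $\gL$, $\gL'$ is homogeneous;
\item \label{it:inv}
The Cartan matrix of $\End_\cC(M)$ is invertible over $\bQ$;
\item \label{it:fin}
One of $\rho(\gL)$, $\rho(\gL')$ is finite.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
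\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:der}
$\gL$ and $\gL'$ are derived equivalent.
\item \label{it:good}
The mutation is good.
\item \label{it:mu}
One of $\mu^-_k(\gL)$, $\mu^+_k(\gL)$ is defined and isomorphic to $\gL'$.
\item \label{it:num}
$C_{\gL'} = r^- C_\gL (r^-)^T$ or $C_{\gL'} = r^+ C_\gL (r^+)^T$.
\end{enumerate}
Under~(\ref{it:fin}), these conditions hold if and only if $\cD_{sg}(\gL)$
and $\cD_{sg}(\gL')$ are triangle equivalent.
\end{thm}
\begin{proof}
Conditions~(\ref{it:good}) and~(\ref{it:num}) are equivalent by
Proposition~\ref{p:Cartan}. Condition~(\ref{it:good}) implies~(\ref{it:mu})
by Proposition~\ref{p:good}, and~(\ref{it:mu}) implies~(\ref{it:der}) by
Rickard's theorem.

Suppose that $\gL$ and $\gL'$ are derived equivalent and that the mutation is
bad. By Proposition~\ref{p:tri}, we may assume that it is ascending.
Under~(\ref{it:hom}), both algebras are homogeneous of the same height by
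Theorem~\ref{t:invariant}, which contradicts Theorem~\ref{t:jump}.
Under~(\ref{it:inv}), their Cartan determinants differ by
Proposition~\ref{p:Cartan}(\ref{it:det}), whereas derived equivalent algebras
have congruent Cartan matrices. Under~(\ref{it:fin}),
Corollary~\ref{c:rho} gives $\rho(\gL) \neq \rho(\gL')$, so even the
singularity categories are inequivalent. This also proves the last assertion.
\end{proof}

\begin{cor}
Two neighboring cluster-tilted algebras, of any type, are derived equivalent
if and only if the mutation between them is good. The same holds for
neighboring finite dimensional Jacobian algebras if one of the potentials is
homogeneous of non-zero degree.
\end{cor}

Theorems~\ref{t:invariant} and~\ref{t:jump} also give information about
algebras that are not neighbors.

\begin{cor} \label{c:balance}
Let $\gL_0, \gL_1, \dots, \gL_t$ be homogeneous 2-CY-tilted algebras whose
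quivers have no loops, and assume that consecutive ones are neighbors. Then
$h(\gL_t) - h(\gL_0)$ is the number of ascending steps minus the number of
descending steps. If $\gL_0$ and $\gL_t$ are derived equivalent, these two
numbers are equal, and in particular the number of bad steps is even.
\end{cor}

\begin{quest} \label{q:general}
Does~(\ref{it:der}) imply~(\ref{it:good}) in Theorem~\ref{t:main} for
arbitrary neighbors? By Corollary~\ref{c:rho}, a positive answer would follow
if $\rho(A)$ were finite for every 2-CY-tilted algebra $A$. We know neither a
proof nor a counterexample.
\end{quest}

\subsection{Examples}

We indicate how to compute the height.

\begin{example}
Let $C(q)$ be the graded Cartan matrix of a graded Gorenstein algebra $A$,
with entries $\sum_d \dim_K (e_iAe_j)_d \, q^d$. The graded dimension vectors
of the $P_i$ are the rows of $C(q)$, and those of the $I_i$ are the rows of
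$C(q^{-1})^T$. Hence
\[
\det C(q^{-1}) = \pm q^{-\delta} \det C(q) .
\]
For an algebra as in Corollary~\ref{c:examples}(\ref{it:preproj}), the weight
is $1$ and $\det C(q)$ is a polynomial with constant term
$\det C_{A_0} = \pm 1$. Therefore
\[
h(A) = \deg \det C(q) .
\]
A cluster-tilted algebra can arise from several tilted algebras $A_0$. We see
that this degree is the same for all of them, and that it is a derived
invariant among cluster-tilted algebras.
\end{example}

\begin{example}
Let $A$ be the Jacobian algebra of the oriented $m$-cycle, $m \geq 3$, with
the cycle as potential. Give each arrow degree $1$, so that $w = m$. The
algebra is self-injective and each $P_i$ has its socle in degree $m-2$. Hence
$h(A) = m-2$. A hereditary algebra has height $0$, as the trivial grading
shows. For $m=3$, this matches the ascending mutation from the linearly
oriented quiver $A_3$ to the $3$-cycle.

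Now consider the oriented triangle with a further oriented triangle attached
along each arrow. Its cluster-tilted algebra, of type $D_6$, is also
self-injective. With all arrows of degree $1$ we have $w=3$, and all six
socles lie in degree $2$. So the height is $12/3 = 4$, the same as for the
$6$-cycle. These two algebras are derived equivalent, although no sequence of
BB-tilts joins them~\cite[\S5.2]{Lad10}. By Corollary~\ref{c:balance}, every
sequence of mutations between them has as many ascending steps as descending
ones.
\end{example}

\end{document}
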